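\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\umvd}{\textsc{Ultrametric Violation Distance}\xspace}
\newcommand{\hcc}{\textsc{Hierarchical Correlation Clustering}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lp}{\mathrm{LP}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\title{Fitting Ultrametrics with Weighted Disagreements:\\
The Integrality Gap is $\log n\,(\log\log n)^{1/2+o(1)}$}
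\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given distances and weights on the pairs of $n$ points, the weighted \umvd problem asks for an ultrametric whose disagreements with the input have minimum total weight. The best known approximation ratio is $O(\log n\log\log n)$, due to Cohen-Addad, Fan, Lee and de Mesmay [\textit{FOCS}, 2022]. It comes from the linear programming method that Ailon and Charikar [\textit{FOCS}, 2005] developed for the $\ell_1$ objective. For both objectives it has been open whether the factor $\log\log n$ can be reduced or removed.

We show that the integrality gap of the relaxation for weighted \umvd is $\log n\,(\log\log n)^{1/2+o(1)}$. We give a deterministic polynomial time rounding algorithm with ratio $O(\log n\sqrt{\log\log n\cdot\log\log\log n})$, and instances showing that no rounding can beat it by more than a factor $O((\log\log\log n)^2)$. In particular, the relaxation cannot give an $O(\log n)$-approximation. The lower bound also holds for the $\ell_1$ relaxation. With additional constraints, the new approximation ratio extends to the weighted $\ell_1$ objective and to \hcc with arbitrary weights.
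\end{abstract}

\section{Introduction}

A hierarchical clustering of $n$ objects can be recorded as an \emph{ultrametric}, that is, a vector $y\in\mathbb{R}_{\ge0}^{\binom{[n]}2}$ with $y(i,j)\le\max(y(i,k),y(k,j))$ for all distinct $i,j,k$. Measured dissimilarities seldom have this form, so one looks for an ultrametric close to them. The measurements may also differ in reliability, and some may be missing. Both features are modeled by giving each pair a weight.

\paragraph*{Violation distance with weights.}
In weighted \umvd we are given distances $x(e)\ge0$ and weights $w(e)\ge0$ for $e\in\binom{[n]}2$. The goal is an ultrametric $y$ minimizing the total weight of the pairs with $y(e)\ne x(e)$. Cohen-Addad, Fan, Lee and de Mesmay~\cite{CFLM} introduced the problem. For unit weights they obtained a constant ratio, which Charikar and Gao~\cite{CG} lowered to $5$. For general weights the problem contains \textsc{Multicut}, where the best ratio is $O(\log n)$~\cite{GVY}, and the best known ratio is $O(\log n\log\log n)$~\cite{CFLM}. A ratio of $O(\log n)$ is known when the weights satisfy the triangle inequality~\cite{CG}.

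Both algorithms for weighted instances round the same relaxation. Let $\xi_1>\dots>\xi_L$ be the distinct input distances, and define $t(e)$ by $x(e)=\xi_{t(e)}$. We think of the index $t$ as \emph{time}, so that clusters split as time passes. With $d_t(e)$ standing for the event $y(e)\ge\xi_t$, the relaxation is
\begin{equation}\label{eq:lp}
\text{minimize }\sum_e w(e)\bigl(d_{t(e)-1}(e)+1-d_{t(e)}(e)\bigr)
\text{ over pseudometrics }0=d_0\le d_1\le\dots\le d_L\le1 .
\end{equation}
The rounding in~\cite{CFLM} follows Ailon and Charikar~\cite{AC}, and its factor $\log\log n$ comes from Seymour's region growing argument~\cite{Sey}. For other problems such a factor was later removed, for example for tree embeddings~\cite{FRT} and recently for several layout problems~\cite{Ana}. Our first result reduces it to roughly its square root.

\begin{theorem}\label{thm:upper}
There is a deterministic polynomial time algorithm for weighted \umvd whose cost is $O(\log n\sqrt{\log\log n\cdot\log\log\log n})$ times the value of~\eqref{eq:lp}.
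\end{theorem}

Our second result is that the square root cannot be removed. The previous lower bound was the $\Omega(\log n)$ gap inherited from \textsc{Multicut}.

\begin{theorem}\label{thm:lower}
For infinitely many $n$, the integrality gap of~\eqref{eq:lp} is
$\Omega\bigl(\log n\sqrt{\log\log n}\,/(\log\log\log n)^{3/2}\bigr)$.
The same holds for the relaxation of the weighted $\ell_1$ objective described below.
\end{theorem}

\paragraph*{The $\ell_1$ objective and Hierarchical Correlation Clustering.}
Ailon and Charikar~\cite{AC} gave an $O(\log n\log\log n)$-approximation for minimizing $\sum_e w(e)|x(e)-y(e)|$. Constant ratios are now known for unit weights~\cite{CDKPT,AKLL}. Cohen-Addad, Das, Kipouridis, Parotsidis and Thorup~\cite{CDKPT} asked whether the weighted ratio can be brought down to $O(\log n)$.

Both objectives are special cases of weighted \hcc. Here we choose partitions at times $1,\dots,L$, each refining the previous one. At time $t$ a pair $e$ costs $w_t^+(e)\ge0$ if it is separated and $w^-_t(e)\ge0$ if it is not. For the $\ell_1$ objective some optimum uses only input distances (see~\cite{HKM}), and an error on $e$ at time $t<L$ costs $w(e)(\xi_t-\xi_{t+1})$. The relaxation of~\cite{AC} minimizes $\sum_{t,e}\bigl(w^+_t(e)d_t(e)+w_t^-(e)(1-d_t(e))\bigr)$ under the constraints of~\eqref{eq:lp}. Adding one family of constraints gives, to our knowledge, the first improvement on~\cite{AC} for general weights.

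\begin{theorem}\label{thm:hcc}
Weighted \hcc has a randomized polynomial time $O(\log n\sqrt{\log\log n\cdot\log\log\log n})$-approximation algorithm. Hence so does fitting an ultrametric under the weighted $\ell_1$ objective.
\end{theorem}

Theorem~\ref{thm:lower} answers the question of~\cite{CDKPT} negatively for the standard relaxations. It is not a hardness result, and we do not know whether a stronger relaxation achieves $O(\log n)$.

\subsection*{Challenges and New Techniques.}

\paragraph*{Adding the scales in squares.}
Call a cut of a cluster \emph{cheap} if its cost per unit of LP volume is at most $\alpha$ times its entropy. This is essentially the lopsided sparsity of Bringmann, Fischer, Haeupler and Latypov~\cite{BFHL}. Entropies telescope, so all cheap cuts together cost $O(\alpha\log n)$ times the LP value. If there is no cheap cut, then the logarithm of the inverse volume of a ball halves whenever its radius grows by $O(1/\alpha)$. There are $\log\log n$ such scales, and Seymour's argument adds up their lengths.

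We show that for almost all centers it is essentially the \emph{squares} of these lengths that add up. We build a hierarchy of random labels whose levels correspond to the scales, in the spirit of localization schemes~\cite{CE}. Points are matched to labels by nested soft minima, a recursion familiar from Ruelle's cascades~\cite{Rue}. Along an edge, the changes in these soft minima nearly form a bounded martingale. So the squared sensitivities of all levels have a bounded sum.

This leaves a small exceptional set of points. The set moves over time, and all points may eventually pass through it. We therefore cut it only when an input pair forces us to. Such a pair was very short just before its own time, and this limits how often it can happen.

\paragraph*{The integrality gap.}
Our instance is a product of expanders indexed by the nodes of a tree of height $h$. The leaves are the epochs of time, and in each epoch the $h$ expanders above the current leaf are active. Every edge moves in all the expanders at once, in a pseudorandom direction. Traveling far in $\Omega(h)$ of them then takes $\sqrt h$ times longer than one expander alone would require, so the LP can make all edges shorter by this factor.

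The main difficulty is to show that an integral solution cannot save the same factor by using one boundary to cut many expanders. We use the fact that a partition cannot depend on expanders that become active later. This leads to a new isoperimetric inequality, Theorem~\ref{thm:causal}.

\paragraph{Roadmap.}
Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:hcc} adapts the argument to prove Theorem~\ref{thm:hcc}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. It can be read on its own and has its own notation.

\section{An Improved Approximation for \umvd on Weighted Instances}\label{sec:upper}

We assume that $n$ exceeds a large constant, since otherwise the rounding of~\cite{CFLM} suffices. Put
\[
N=\ln(3n),\qquad K=\ln N,\qquad \alpha=C_0\sqrt{K\ln K},
\]
where $C_0$ is a large constant. Entropy $H$, binary entropy $H_2$, mutual information $I$ and divergence $\KL$ use natural logarithms.

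\paragraph{Preliminaries.}
Fix an optimal solution of~\eqref{eq:lp} with value $\lp$. (If the value is zero, let $\lp$ be a sufficiently small positive number.) Discard every pair whose bracket in~\eqref{eq:lp} exceeds $1/N$. This costs at most $N\cdot\lp$. The remaining pairs are the \emph{edges}. An edge $e$ has \emph{length} $\ell_e=d_{t(e)-1}(e)$ and is \emph{alive} at the times $t<t(e)$. Thus $d_t(e)\le\ell_e\le1/N$ while $e$ is alive, and $d_{t(e)}(e)\ge1-1/N$.

It suffices to delete edges so that the ends of each edge $e$ are not connected by undeleted edges alive at time $t(e)$. Indeed, let $y(u,v)$ be the minimum, over undeleted paths from $u$ to $v$, of the largest input distance on the path, or $\xi_1$ if there is no path. This is an ultrametric that agrees with every undeleted edge.

Let $\vol(u)=\lp/n+\sum_{e\ni u}w(e)\ell_e$, so that $\vol([n])\le3\,\lp$. Given a cluster $Z\subseteq[n]$ and a time $t$, define
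\[
\pi(S)=\frac{\vol(S)}{\vol(Z)},\qquad B(u,r)=\{v\in Z:d_t(u,v)\le r\},\qquad
\varphi_u(r)=\ln\frac1{\pi(B(u,r))}\in[0,N].
\]
Let $\partial S$ be the set of alive edges between $S$ and $Z\setminus S$. A nonempty set $S\subsetneq Z$ is \emph{cheap} if $w(\partial S)\le\alpha\vol(Z)H_2(\pi(S))$. An edge $e$ lies in $\partial B(u,s)$ for an interval of radii of length at most $\ell_e$. This gives the usual region growing inequality
\begin{equation}\label{eq:grow}
\int_r^{r'}w(\partial B(u,s))\,ds\le\vol(B(u,r')).
\end{equation}
The following theorem is proved in Section~\ref{sec:tail}.

\begin{theorem}\label{thm:tail}
Given $Z$ and $t$, a deterministic polynomial time procedure either finds a cheap set or certifies that
\begin{equation}\label{eq:tail}
\pi\{u\in Z:\varphi_u(1/20)\ge\Lambda\}\le e^{-10K\Lambda}\qquad\text{for all }\Lambda\in\{\tfrac12,1,2,4,\dots\}.
\end{equation}
\end{theorem}

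\paragraph{Our Algorithm.}
Start with the single cluster $[n]$. For $t=1,\dots,L$, do the following.
\begin{enumerate}
\item While Theorem~\ref{thm:tail} finds a cheap set $S$ in some cluster $Z$, delete $\partial S$ and replace $Z$ by $S$ and $Z\setminus S$.
\item Call an edge $uv$ \emph{late} if $t(uv)=t$ and $u,v$ are still in the same cluster $Z$. Its \emph{class} is the power of two $\Lambda$ with $\Lambda\le\max(\varphi_u(1/10),\varphi_v(1/10))<2\Lambda$.
\item For each cluster $Z$ and each class $\Lambda$ that occurs in it, cover $\{u\in Z:\varphi_u(1/10)\ge\Lambda\}$ as follows. Pick an uncovered point of this set. In the uncovered part of $Z$, grow around it a ball of radius at most $1/20$ whose boundary has weight $O(N)$ times its volume. Delete this boundary and repeat. This step does not change the clusters.
\end{enumerate}
The radius in Step~3 exists by~\eqref{eq:grow}, since otherwise the volume of the ball would triple more than $N$ times.

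\begin{proof}[Proof of Theorem~\ref{thm:upper}]
All alive edges leaving a cluster have been deleted, so only late edges need attention. Each late edge has an end in a ball of Step~3. That ball has diameter at most $1/10$, so it misses the other end. Hence the output is feasible.

By the chain rule, the terms $\vol(Z)H_2(\pi(S))$ of all splits sum to $\vol([n])$ times the entropy of the final partition. So Step~1 costs $O(\alpha N)\cdot\lp$ in total.

We turn to Step~3. The balls of radius $1/10$ around the ends of a late edge are disjoint, so its class is at least $1/2$. Every point $v$ covered for class $\Lambda$ has $\varphi_v(1/20)\ge\Lambda$. By~\eqref{eq:tail}, handling $Z$ and $\Lambda$ at one time costs $O(N)\,e^{-10K\Lambda}\vol(Z)$.

Group the clusters that ever occur by the interval $(2^{i-1},2^i]$ containing their volume. There are $O(N)$ groups, and each consists of chains $Z_0\supset Z_1\supset\cdots$ whose first members are disjoint. Fix a chain and a class $\Lambda$. For each time $t$ at which this class occurs in the chain, choose one such late edge $uv$, and let $R_t=B(u,1/10)\times B(v,1/10)$ at that time. Each factor has volume at least $e^{-2\Lambda}\vol(Z_0)/2$.

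The sets $R_t\subseteq Z_0\times Z_0$ are disjoint. Indeed, suppose $R_t$ meets $R_{t'}$ with $t<t'$, and let $u'v'$ be the edge chosen at time $t'$. This edge is alive at time $t$, and $d_t\le d_{t'}$. So $d_t(u,v)\le4/10+1/N$, a contradiction. Hence there are at most $4e^{4\Lambda}$ such times. Since $N=e^K$, the chain costs
\[
\sum_\Lambda 4e^{4\Lambda}\cdot O(N)\,e^{-10K\Lambda}\vol(Z_0)=O(\vol(Z_0)).
\]
So Step~3 costs $O(N)\cdot\lp$ in total.
\end{proof}

\subsection{Finding a Cheap Set -- Proof of Theorem~\ref{thm:tail}}\label{sec:tail}

Write $d=d_t$, keep only the alive edges inside $Z$, and divide their weights by $\vol(Z)$. Put $\eps=10^{-4}$, $\eta=K^{-3}$ and $\Gamma=2^{\sqrt K}$. Note that $\Gamma$ exceeds every fixed power of $K$. The procedure tests all balls and all superlevel sets of polynomially many functions constructed below. We assume that no tested set is cheap and derive~\eqref{eq:tail}. The first lemma is Seymour's argument.

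\begin{lemma}\label{lem:growth}
For all $u$ and $r\ge0$ we have $\varphi_u(r+\eps)\le\max(1/4,\varphi_u(r)/\Gamma)$.
\end{lemma}
\begin{proof}
Let $a\ge1/8$ and $r'=r+3/(\alpha a)$, and suppose $\varphi_u(r')\ge a$. Every ball with radius in $[r,r']$ has boundary weight at least $\alpha a\,\pi(B(u,r))$. So~\eqref{eq:grow} gives $\pi(B(u,r'))\ge3\pi(B(u,r))$. Repeating this $\lceil a\rceil$ times takes $\varphi_u$ from at most $2a$ to below $a$, while the radius grows by at most $24/\alpha$. Finally, $\eps\alpha/24\ge\sqrt K+1$.
\end{proof}

Suppose that~\eqref{eq:tail} fails for some $\Lambda$. Then $U=\{u:\varphi_u(1/20)\ge\Lambda\}$ has $\pi(U)>e^{-10K\Lambda}$, and $\Lambda\le N/\Gamma$ by Lemma~\ref{lem:growth}. Let $\Lambda_j=K^{j+2}\Lambda$, and let $k$ be the least positive integer with $\Lambda_k\ge N/\Gamma$. Then $k=O(K/\ln K)$ and $\Lambda_k\le K^3N/\Gamma$. Define
\[
\omega(u)=e^{-\Lambda_0d(u,U)},\qquad \nu(u)=\omega(u)\pi(u)/\E_\pi\omega .
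\]
Since $\E_\pi\omega\ge e^{-10K\Lambda}$, we have $\nu\{u:d(u,U)>1/100\}=o(1)$.

A \emph{channel} $F$ assigns to each $u\in Z$ a distribution $p_u$ on a finite set of labels. Orient the edges arbitrarily, and give $e=(u,v)$ the mass $m(e)=w(e)\ell_e\,\omega(u)/\E_\pi\omega$. The edges leaving $u$ have total mass at most $\nu(u)$. The \emph{sensitivity} of $F$ is
\[
J(F)=\sum_{e=(u,v)}m(e)\,\KL(p_u\|p_v)/\ell_e^2 .
\]
We use this only for channels with $p_u=p_v$ whenever $d(u,v)=0$, so edges of length zero are omitted.

\begin{lemma}\label{lem:info}
Let $u\sim\nu$. If no superlevel set of any function $u\mapsto\omega(u)p_u(q)$ is cheap, where $q$ ranges over the labels, then $\alpha\,I(u;F)\le2\Lambda_0+\sqrt{2J(F)}$.
\end{lemma}
\begin{proof}
The functional $\Ent f=\E_\pi[f\ln f]-\E_\pi f\ln\E_\pi f$ is convex and positively homogeneous, and $\Ent\one_S\le H_2(\pi(S))$. Writing $f_q(u)=\omega(u)p_u(q)$ as an integral of its superlevel sets gives
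\[
\alpha\Ent f_q\le\sum_{e=(u,v)}w(e)|f_q(u)-f_q(v)|.
\]
Sum over $q$. On the left, $\sum_q\Ent f_q=\E_\pi\omega\cdot(I(u;F)+\KL(\nu\|\pi))$. On the right, Pinsker's inequality gives
$\sum_q|f_q(u)-f_q(v)|\le\omega(u)\bigl(2\Lambda_0\ell_e+\sqrt{2\KL(p_u\|p_v)}\bigr)$.
Cauchy--Schwarz with respect to $m$ finishes the proof.
\end{proof}

The procedure tests the sets of Lemma~\ref{lem:info} for every channel to which we apply it.

\paragraph{A hierarchy of labels.}
We grow a tree whose nodes, the labels, carry functions $q:Z\to[0,1]$. The functions at the current leaves sum to $1$, so they define a channel. A label $q$ has \emph{mass} $P(q)=\E_\nu q$ and \emph{posterior} $\mu_q=q\nu/P(q)$. Start from $q\equiv1$. In stage $j=1,\dots,k$, repeat the following as long as possible. Find a leaf $q$ of mass at least $1/n$, a point $z\in Z$ and a rate $\lambda\in\{\Lambda_j,\Lambda_j/2,\Lambda_j/4,\dots\}$ with $\lambda\ge\eta$, such that
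\[
\KL(\mu_{qg}\|\mu_q)\ge\eta\lambda,\qquad\text{where }g=\tfrac12e^{-\lambda d(z,\cdot)} .
\]
Then split $q$ into $qg$ and $q(1-g)$. Each child has mass at most $(1-1/n)P(q)$, and there are at most $n$ splits at each depth. So the tree has polynomial size.

Let $F_j$ be the label after stage $j$, with $F_0$ constant. Take a maximal subset of $Z$ with pairwise distances greater than $2\eps$. By Lemma~\ref{lem:growth} it has at most $e^{N/\Gamma}\le e^{\Lambda_k}$ points. Let $F_{k+1}$ consist of $F_k$ and a nearest point of this subset, and drop labels of mass zero. Write $D(u,q)=\E_{c\sim\mu_q}d(u,c)$.

\begin{lemma}\label{lem:tower}
For $1\le j\le k+1$ we have $H(F_j)\le4K^9\Lambda_j$. If $1\le j\le k$ and $q$ is a value of $F_j$ with $P(q)\ge1/n$, then for every $u\in Z$ and every distribution $\mu$ on $Z$,
\begin{equation}\label{eq:conc}
D(u,q)\le\E_{c\sim\mu}d(u,c)+\KL(\mu\|\mu_q)/\Lambda_j+O(K^{-2}).
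\end{equation}
\end{lemma}
\begin{proof}
Let $j\le k$, and let $Q$ be the sum of $\lambda P(qg)$ over the splits in the first $j$ stages. The chain rule gives $I(u;F_j)\ge\eta Q$. On an edge $e=(u,v)$, a split adds $O(q(u)g(u)\lambda^2\ell_e^2)$ to the divergence, because $g\le1/2$ and $\lambda\ell_e\le1$. Hence $J(F_j)=O(\Lambda_jQ)$. By Lemma~\ref{lem:info}, $\alpha\eta Q\le2\Lambda_0+O(\sqrt{\Lambda_jQ})$, and so $Q\le\Lambda_j/\eta^2$. Since $P(qg)/P(q)\ge e^{-\lambda}/2$, a split adds at most $(\lambda+2)P(qg)$ to the entropy. Therefore $H(F_j)\le3Q/\eta\le3K^9\Lambda_j$. The last level adds at most $\Lambda_k$.

For~\eqref{eq:conc}, let $s(\lambda)=-\lambda^{-1}\ln\E_{\mu_q}e^{-\lambda d(u,\cdot)}$. By the Gibbs variational principle, $s(\lambda)$ is the minimum over $\mu$ of $\E_\mu d(u,\cdot)+\KL(\mu\|\mu_q)/\lambda$. The minimizer is $\mu_{qg}$ with $z=u$. No further split of $q$ was possible, so using this minimizer for $\lambda/2$ gives $s(\lambda/2)\le s(\lambda)+\eta$ at every allowed rate. After $O(K)$ halvings we reach $\lambda<\eta$, where $s(\lambda)\ge D(u,q)-\eta$ by Hoeffding's lemma. Thus $s(\Lambda_j)\ge D(u,q)-O(K\eta)$.
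\end{proof}

\paragraph{Matching points to labels.}
We now keep the law $P$ of $(F_1,\dots,F_{k+1})$, but couple it with $u\sim\nu$ in other ways. For $A\in\{1,2,4,\dots\}$ with $A\le2K^{12}$, put $\lambda_j=A\Lambda_{j-1}$ and
\[
V(A)=\min_{\text{couplings}}\Bigl(\E D(u,F_{k+1})+\sum_{j=1}^{k+1}\frac{I_j}{\lambda_j}\Bigr),\qquad\text{where }I_j=I(u;F_j\mid F_{j-1}).
\]
The next lemma is the source of the square root.

\begin{lemma}\label{lem:squares}
The optimal coupling satisfies $\sum_jI_j/\lambda_j=O(\sqrt k/\alpha)$.
\end{lemma}
\begin{proof}
Write $I_j$ as the expected divergence of $p_u(\cdot\mid F_{j-1})$ from $P(\cdot\mid F_{j-1})$. This is convex in $p$. Let $\psi(q)$ be Lagrange multipliers for the constraint that $F_{k+1}$ has law $P$. The optimal $p_u$ then minimizes the Lagrangian separately for each $u$. Applying the Gibbs variational principle from the leaves upward gives
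\begin{gather*}
h_{k+1}(u,q)=D(u,q)+\psi(q),\qquad
h_{j-1}(u,q)=-\frac1{\lambda_j}\ln\sum_{q'}P(q'\mid q)\,e^{-\lambda_jh_j(u,q')},\\
p_u(q'\mid q)=P(q'\mid q)\,e^{-\lambda_j(h_j(u,q')-h_{j-1}(u,q))}.
\end{gather*}
Every $h_j(\cdot,q)$ is $1$-Lipschitz with respect to $d$.

Fix an edge $e=(u,v)$ and draw the labels from $p_u$. Let $Y_j=h_j(v,F_j)-h_j(u,F_j)$ and $X_j=Y_j-Y_{j-1}$. Then $|Y_j|\le\ell_e$, and $\lambda_j\ell_e\le1/4$. Condition on $F_{j-1}$. The likelihood ratio of $p_v$ to $p_u$ at level $j$ is $e^{-\lambda_jX_j}$, which has mean $1$. So the divergence $\kappa_j\ge0$ at this level satisfies
\[
\kappa_j=\lambda_j\E X_j=\E[e^{-\lambda_jX_j}-1+\lambda_jX_j]\le\lambda_j^2\E X_j^2 .
\]
It follows that
\[
\E Y_j^2-Y_{j-1}^2=\E X_j^2+2Y_{j-1}\kappa_j/\lambda_j\ge\kappa_j/(2\lambda_j^2).
\]
Removing the conditioning and summing over $j$ gives $\sum_j\E\kappa_j/\lambda_j^2\le2\ell_e^2$.

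Let $J_j$ be the sum of $m(e)\E\kappa_j/\ell_e^2$ over the edges. Then $\sum_jJ_j/\lambda_j^2\le2$. In this coupling the channel from $u$ to $F_j$ has sensitivity $J_1+\dots+J_j$, and $I_j\le I(u;F_j)$. The $\lambda_j$ grow geometrically, so Lemma~\ref{lem:info} and Cauchy--Schwarz give
\[
\alpha\sum_j\frac{I_j}{\lambda_j}\le\sum_j\frac{2\Lambda_0}{\lambda_j}
+\Bigl(2(k+1)\sum_j\frac{J_1+\dots+J_j}{\lambda_j^2}\Bigr)^{1/2}=O(\sqrt k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Let $A^*$ be a power of two in $[K^{12},2K^{12}]$. In the coupling that defined the hierarchy we have $D(u,F_{k+1})\le4\eps$ and $I_j\le4K^{10}\Lambda_{j-1}$. So $V(A^*)\le4\eps+o(1)$. Using the optimal coupling for $A$ as a candidate for $A/2$, Lemma~\ref{lem:squares} gives $V(A/2)\le V(A)+O(\sqrt k/\alpha)$. Hence, for $C_0$ large,
\[
V(1)\le4\eps+o(1)+O(\sqrt k\ln K/\alpha)\le5\eps .
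\]

Take the optimal coupling for $A=1$, and let $1\le j\le k$. By Markov's inequality, $P(F_j)<1/n$ has probability at most $H(F_j)/\ln n\le K^{-2}$. Otherwise apply~\eqref{eq:conc} with $q=F_j$ and $\mu=\E[\mu_{F_{j+1}}\mid u,F_j]$. By data processing, $\E\KL(\mu\|\mu_q)\le I_{j+1}$. Therefore
\[
\E D(u,F_j)\le\E D(u,F_{j+1})+I_{j+1}/\Lambda_j+O(K^{-2}).
\]
Summing over $j$ gives $\E D(u,F_1)\le V(1)+o(1)\le6\eps$.

Hence with probability at least $1/2$ we have $D(u,F_1)\le1/100$, $d(u,U)\le1/100$ and $P(F_1)\ge e^{-10H(F_1)}$. At most $e^{10H(F_1)}$ labels satisfy the last condition. So for one of them, $q$, the set
\[
X=\{u:D(u,q)\le1/100,\ d(u,U)\le1/100\}
\]
has $\pi(X)\ge\E_\pi\omega\cdot\nu(X)\ge\exp(-K^{O(1)}\Lambda)$. This set has diameter at most $2/100$, so it lies within distance $3/100$ of some $z\in U$. Thus $\varphi_z(3/100)\le K^{O(1)}\Lambda$. Lemma~\ref{lem:growth} now gives $\varphi_z(1/20)<\Lambda$, contradicting $z\in U$.

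The procedure builds a tree of polynomial size, solves $O(\ln K)$ convex programs, and tests polynomially many sets. We described it with exact arithmetic, but polynomially many bits suffice. The test for splitting a label tolerates a factor of two. The objective of $V(A)$ is a linear term plus a positive combination of the $I(u;F_j)$, so it is strongly convex and its minimizer can be computed to exponential accuracy. Doubling $C_0$ absorbs the errors.
\end{proof}

\section{Extension to \hcc}\label{sec:hcc}

For general objectives, a pair that must be separated need not have been short a moment earlier, so the analysis of Step~3 fails. We replace that step by a pivoting step. Write $p_s=d_s-d_{s-1}$ and add to the relaxation the constraints
\begin{equation}\label{eq:tv}
\sum_{s\le t}|p_s(c,u)-p_s(c,v)|\le2d_t(u,v)\qquad\text{for all }c,u,v\in[n]\text{ and all }t.
\end{equation}
They are valid: two points that are together at time $t$ either left $c$ at the same time or have not left it yet.

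\begin{proof}[Proof of Theorem~\ref{thm:hcc}]
For each pair $e$ and time $t$, create an edge of weight $w^+_t(e)$ and length $d_t(e)$ that is alive at times $1,\dots,t$. Discard the edges longer than $1/N$, at cost at most $N\cdot\lp$, and define volumes as before. The proof of Theorem~\ref{thm:tail} applies unchanged. Our clusters at time $t$ will have $d_t$-diameter at most $2/3$, so the terms $w^-_t$ cost at most $3\,\lp$.

To process a cluster $Z$ at time $t$, apply Theorem~\ref{thm:tail}. If it finds a cheap set, split $Z$ and process both parts at time $t$. As before, these splits cost $O(\alpha N)\cdot\lp$ in total.

Otherwise, by~\eqref{eq:tail} with $\Lambda=1/2$, some ball of radius $1/20$ has measure more than $0.6$. Let $t^*\ge t$ be the last time at which a ball of radius $1/20$ in $Z$ has measure at least $0.4$. Its center $c$ is the \emph{pivot}. Fix a nonincreasing function $f$ that equals $1$ on $[0,1/20]$ and $0$ on $[1/3,1]$, with $f'$ and $\sqrt f$ Lipschitz. A squared cosine in between will do. Let $S_{t-1}(u)=1$ and $S_s(u)=f(d_s(c,u))$ for $t\le s\le t^*$. At each such time $s$, draw one uniform number in $[0,1]$. The remaining points $u$ for which it exceeds $S_s(u)/S_{s-1}(u)$ leave together, and form a cluster that is processed at time $s$. The points that never leave are processed at time $t^*+1$. Points still present at time $s$ are within distance $1/3$ of $c$, as required.

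Consider an edge $uv$ of length $\ell$, and put $q_s=S_{s-1}-S_s$. Suppose $S_{s-1}(u)\ge S_{s-1}(v)>0$. The probability that this step cuts the edge at time $s$ is at most
\[
S_{s-1}(v)\Bigl|\frac{q_s(u)}{S_{s-1}(u)}-\frac{q_s(v)}{S_{s-1}(v)}\Bigr|
\le|q_s(u)-q_s(v)|+q_s(u)\,\frac{S_{s-1}(u)-S_{s-1}(v)}{S_{s-1}(u)} .
\]
Let the edge be alive at time $s$. The first term is $O(\ell)$ if $s=t$, and $O(|p_s(c,u)-p_s(c,v)|+\ell\,p_s(c,u))$ if $s>t$. By~\eqref{eq:tv} these terms sum to $O(\ell)$. The second term is $O(\ell)\,q_s(u)/\sqrt{S_{s-1}(u)}$, and $\sum_sq_s(u)/\sqrt{S_{s-1}(u)}\le2$. The times with $S_{s-1}(u)<S_{s-1}(v)$ are symmetric. So a pivoting step cuts the edge while it is alive with probability $O(\ell)$.

The ball that defined $t^*$ never leaves, so every leaving cluster has volume at most $0.6\vol(Z)$. By the choice of $t^*$, a subcluster of the remaining points that pivots later has volume at most $(0.4/0.6)\vol(Z)$. Hence each edge takes part in $O(N)$ pivoting steps, and their expected total cost is $O(N)\cdot\lp$.
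\end{proof}

\section{The Integrality Gap}\label{sec:lower}

Let $h$ be a large even integer, and put $m=4h^4$, $b=h^6$ and $T=b^{h-1}$. The letters $c,C$ denote positive absolute constants. Take the complete ordered $b$-ary tree with $h$ levels. Its leaves, from left to right, are the \emph{epochs} $1,\dots,T$. A node $i$ is \emph{active} in the $n_i$ epochs below it, so exactly $h$ nodes are active in each epoch.

Node $i$ has a \emph{phase} $\theta_i\in\Z/M_i$, where $M_i=mT/n_i$. Note that $\sum_i1/M_i=h/m$. Let $I_i^0=[0,M_i/4)$ and $I_i^1=I_i^0+M_i/2$ be two opposite quarters of this cycle. The space of all phases is $\Theta=\prod_i\Z/M_i$, and $\ln|\Theta|\le T^2$. A \emph{random step} is a vector $v=U-U'$, where $U$ and $U'$ are independent uniform $0/1$ vectors indexed by the nodes.

A \emph{causal labeling} is a tuple $A=(f_i)_i$ of functions $f_i:\Theta\to\{0,1\}$ in which $f_i$ ignores the phases of all nodes whose first epoch comes after the last epoch of $i$. For uniform $\theta$, its \emph{biases} and \emph{reward} are
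\[
\tau_i=\E[f_i\mid\theta_i\in I_i^0]-\E[f_i\mid\theta_i\in I^1_i],\qquad R(A)=\sum_i\frac{\tau_i-h^{-1/2}}{M_i}.
\]
Cutting the $i$th cycle on its own costs about $1/M_i$. The next theorem, proved in Section~\ref{sec:causal}, says that these costs nearly add up.

\begin{theorem}\label{thm:causal}
Every causal labeling satisfies $\Pr[A(\theta)\ne A(\theta+v)]\ge(c/\ln h)\,R(A)$.
\end{theorem}

\subsection{The Instance}

Fix matrices $g_1,g_2,g_3\in\SL(\Z)$ that freely generate a free group. We use two known facts.
\begin{itemize}
\item \emph{Girth}~\cite{Mar}. A nontrivial reduced word in these matrices that is the identity modulo a prime $p$ has length at least $c\ln p$.
\item \emph{Expansion}~\cite{BGS,MVW}. The group $\langle g_1,g_2\rangle$ is Zariski dense. So for square-free $q$ whose prime factors all exceed a fixed constant, the Cayley graphs of $\SL(\Z/q)$ with generators $g_1,g_2$ form an expander family. Equivalently, every map $F$ from this group to $\ell_1$ satisfies
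\begin{equation}\label{eq:exp}
\E_{\gamma,\gamma'}\|F(\gamma)-F(\gamma')\|_1\le C\,\E_{\gamma,\ \iota\in\{1,2\}}\|F(\gamma)-F(\gamma g_\iota)\|_1 .
\end{equation}
\end{itemize}

\paragraph{Seeds.}
Let $\mathsf H=\SL(\Z/p_0)$ for a prime $p_0$ with $\ln p_0=\Theta(h^2)$, chosen so that the Cayley graph with generators $g_1,g_2,g_3$ has girth greater than $h^2$. We attach to each \emph{seed} $r\in\mathsf H$ a vector $v_r$ with entries in $\{-1,0,1\}$. The edge from $r$ to $rg_3$ has \emph{displacement} $v_r$, its reverse has displacement $-v_r$, and all other edges have displacement $0$.

\begin{lemma}\label{lem:seeds}
The vectors $v_r$ can be chosen so that both of the following hold.
\begin{enumerate}
\item For every function $B$ on $\Theta$, we have $\Pr[B(\theta)\ne B(\theta+v)]\le\Pr_{\theta,r}[B(\theta)\ne B(\theta+v_r)]+m^{-2}$.
\item If $\Delta$ is the total displacement of a walk with at most $h^2$ steps, then in every epoch $\sum_{i\text{ active}}|\Delta_i|\le Ch^{5/2}$.
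\end{enumerate}
\end{lemma}
\begin{proof}
Let the $v_r$ be independent random steps. As in~\cite{AR}, Hoeffding's inequality and a union bound show that, with high probability, the real part of every character of $\Theta$ has nearly the same mean on the $v_r$ as on $v$, within $m^{-2}$. Here we use $|\mathsf H|\gg m^4\ln|\Theta|$. Expanding the indicators of the values of $B$ in characters gives the first item.

By the girth bound, a walk in the second item reduces to a path with distinct edges. Fix the walk, the epoch, and a sign for each active node. The signed sum of the $\Delta_i$ has at most $h^3$ independent mean-zero terms in $[-1,1]$. It exceeds $Ch^{5/2}$ with probability at most $e^{-C^2h^2/2}$. There are only $e^{O(h^2)}$ choices.
\end{proof}

\paragraph{States and prefixes.}
Let $s=T^3$. Choose distinct primes $q_1,\dots,q_T\in[e^s,2e^s]$, and for each node $i$ a prime $p_i$ with $2sn_i\le\ln p_i\le3sn_i$. Let
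\[
\mathsf G_i=\SL(\Z/p_i)\times\prod_{t:\ i\text{ is active in epoch }t}\SL(\Z/q_t).
\]
By the Chinese remainder theorem, $\mathsf G_i$ satisfies~\eqref{eq:exp}. We call $\SL(\Z/q_t)$ the \emph{factor of epoch $t$}.

A \emph{state} consists of a seed $r$ and, for each node $i$, a triple $(\gamma_i,\iota_i,\theta_i)\in\mathsf G_i\times\{1,2\}\times\Z/M_i$. The \emph{position} of $i$ is the group element $\gamma_i$ if $\theta_i\in I_i^0$, the group element $\gamma_ig_{\iota_i}$ if $\theta_i\in I_i^1$, and the triple itself otherwise. So the positions form a Cayley graph of $\mathsf G_i$ in which each edge is replaced by two paths of length $M_i/4+1$.

The \emph{$t$-prefix} of a state records the seed and the positions of the nodes whose first epoch is at most $t$, with the factors of later epochs erased. The $t$-prefix determines all earlier prefixes.

\paragraph{Points, distances and weights.}
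The points of the instance are the $t$-prefixes for $t=1,\dots,T$. Their number $n$ satisfies $s\le\ln n=O(shT)$. Let $\xi_j=2-j/(2T)$ for $j<2T$, and let $\xi_{2T}=0$. Three kinds of pairs have positive weight.
\begin{itemize}
\item \emph{Twists}, of distance $\xi_{2t-1}$ and weight $8T$. They join two $t$-prefixes that differ only in factors of epoch $t$, and do so for at least $h/10$ nodes.
\item \emph{Parent pairs}, of distance $\xi_{2t}$ and weight $8T$. They join a $(t+1)$-prefix to its $t$-prefix.
\item \emph{Moves}, of distance $0$. Pick a uniform state and a uniform $j\in\{1,2,3\}$. Replace $r$ by $rg_j$, and if $j=3$ also add $v_r$ to $\theta$. Output the $T$-prefixes of the two states. The weight of a pair is its probability.
\end{itemize}
All other pairs have weight $0$ and distance $0$.

\subsection{Fractional and Integral Solutions}

\begin{lemma}\label{lem:frac}
Both relaxations have value $O(1/(\sqrt h\,smT))$ on this instance.
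\end{lemma}
\begin{proof}
Project the moves to a graph on the $t$-prefixes, and consider a walk in it between the ends of a twist. Let $i$ be a node in which the ends differ. Each time the position of $i$ crosses a whole subdivided edge, record the corresponding generator or its inverse. After adding at most two letters for the ends of the walk, we get a word that is trivial modulo $p_i$ and nontrivial modulo $q_t$. By the girth bound, there are at least $csn_i$ crossings.

Cut the walk into blocks of $h^2$ steps. A crossing has displacement at least $M_i/4$ in absolute value in coordinate $i$. The blocks contained in it account for at least $M_i/4-2h^2\ge M_i/8$ of this. So the absolute displacements of the blocks in coordinate $i$ sum to $\Omega(sn_iM_i)=\Omega(smT)$. There are at least $h/10$ such nodes $i$, all active in epoch $t$. By Lemma~\ref{lem:seeds}, the walk has at least $1/\delta$ steps, where $\delta=O(1/(\sqrt h\,smT))$.

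Let $D_t$ be $\delta$ times the distance in this graph, truncated at $1$. At time $2t-1$, points of epoch at least $t$ get the distance $D_t$ between their $t$-prefixes, and every other point is at distance $1$ from all the rest. At time $2t$, do the same with the points of epoch at least $t+1$. These pseudometrics increase with time, because walks project to walks. Each twist and each parent pair jumps from $0$ to $1$ exactly at its own time, so it costs nothing. A move has length at most $\delta$ before time $2T$, and length $1$ at that time. The cost is at most $\delta$ in~\eqref{eq:lp}, and at most $2\delta$ for the $\ell_1$ objective.
\end{proof}

\begin{lemma}\label{lem:int}
Under either objective, every ultrametric costs $\Omega(h/(m\ln h))$ on this instance.
\end{lemma}
\begin{proof}
Let $y$ have cost $\eps<1$. Then $y$ is within $1/(8T)$ of the input on all twists and parent pairs. The \emph{$t$-cell} of a state is the class of its $T$-prefix under the equivalence relation $y<\xi_{2t-1}-1/(4T)$. Because of the parent pairs, the $t$-cell depends only on the $t$-prefix. The ends of a twist of epoch $t$ have different $t$-cells. The $T$-cell determines all the other cells, and a random move changes it with probability at most $2\eps$.

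\emph{Random steps rarely change the cell.}
Apply~\eqref{eq:exp} to $\mathsf H$ and the moves with $j=1,2$. It shows that replacing $r$ by an independent seed changes the $T$-cell with probability $O(\eps)$. Combined with the moves with $j=3$, this shows that adding $v_{r'}$ to $\theta$, for an independent seed $r'$, also changes it with probability $O(\eps)$. By Lemma~\ref{lem:seeds},
\begin{equation}\label{eq:ns}
\Pr[\text{adding a random step to the phases of a uniform state changes its $T$-cell}]\le C\eps+m^{-2}.
\end{equation}

\emph{Most active nodes are isolated.}
Fix an epoch $t$. For an active node $i$, group together the states that have the same $t$-cell and differ only in the epoch-$t$ factor of $\gamma_i$. A state is \emph{$i$-isolated} if it is alone in its group. Let $\Pi_i$ permute each group cyclically. Apply the $h$ permutations $\Pi_i$ in turn to a uniform state. Every intermediate state is uniform. The $t$-cell never changes, so the twists force fewer than $h/10$ of the permutations to act nontrivially. Therefore $\sum_i\Pr[\text{not $i$-isolated}]\le h/10$, and
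\[
\sum_{i\text{ active}}\Pr[\text{$i$-isolated}\mid\theta_i\in I_i^0]\ge0.6h .
\]

\emph{Isolation gives bias.}
Fix an active node $i$, the seed, and $(\gamma_{i'},\iota_{i'})$ for all $i'\ne i$. Let $\mu_\gamma$ be the law of the $t$-cell when $i$ has position $\gamma\in\mathsf G_i$ and the other phases are uniform. It is supported on at most $|\Theta|$ cells. For uniform $\gamma$, the probability of being $i$-isolated and in one given cell is at most $1/|\SL(\Z/q_t)|\le e^{-s}$. Hence the expected total variation distance between $\mu_\gamma$ and $\mu_{\gamma'}$, for independent $\gamma,\gamma'$, is at least the probability of being $i$-isolated minus $|\Theta|e^{-s}=o(1)$.

Let $\tau_{i,t}$ be the total variation distance between $\mu_{\gamma_i}$ and $\mu_{\gamma_ig_{\iota_i}}$, averaged over a uniform state. By~\eqref{eq:exp}, we have $\sum_{i\text{ active}}\tau_{i,t}\ge ch$ in every epoch.

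\emph{Combining.}
For each node $i$, choose an epoch $t_i$ in which it is active and $\tau_{i,t_i}$ is largest. Fix everything in the state except the phases. Given $\theta_i\in I^0_i$ the $t_i$-cell has law $\mu_{\gamma_i}$, and given $\theta_i\in I_i^1$ it has law $\mu_{\gamma_ig_{\iota_i}}$. Let $f_i(\theta)$ indicate that the $t_i$-cell is more likely under the first law than under the second. Then $A=(f_i)_i$ is causal, it is determined by the $T$-cell, and $\tau_i$ is the total variation distance between the two laws. Averaging over what was fixed,
\[
\E R(A)=\frac1{mT}\sum_in_i\tau_{i,t_i}-\frac{\sqrt h}m
\ge\frac1{mT}\sum_t\sum_{i\text{ active}}\tau_{i,t}-\frac{\sqrt h}m=\Omega(h/m).
\]
Theorem~\ref{thm:causal} and~\eqref{eq:ns} now give $\eps=\Omega(h/(m\ln h))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By the two lemmas, the gap is $\Omega(shT\sqrt h/\ln h)=\Omega(\ln n\,\sqrt h/\ln h)$. Finally, $\ln\ln n=\Theta(h\ln h)$.
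\end{proof}

\subsection{An Isoperimetric Inequality -- Proof of Theorem~\ref{thm:causal}}\label{sec:causal}

The proof is by induction on the tree. The subtrees of the root already account for a certain probability of disagreement, and we show that any bias at the root costs extra. We first treat a single subtree. When the earlier phases move, its labeling changes from $A$ to $A'$. The lemma bounds how much of a function can be carried across the boundaries by this change, in terms of the excess disagreement $D$.

\begin{lemma}\label{lem:block}
Let $x$ be uniform in a finite product of cycles, and let $x'=x+av$ for an integer $a$ and a random step $v$. Let $A,A'$ be arbitrary labelings of this product, and let $\Delta,\Delta'$ be functions from it to $[-1,1]$. Put
\begin{gather*}
\chi=\one[A(x)\ne A'(x')],\qquad\rho=\E\chi,\qquad Z=\Delta(x)-\Delta'(x'),\\
D=\rho-\frac{\Pr[A(x)\ne A(x+bav)]+\Pr[A'(x)\ne A'(x+bav)]}{2b}.
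\end{gather*}
Then $D\ge0$. Moreover, there is a function $W(x,x')\in[0,C]$ with $\E W\le C\rho$ such that, for all $\lambda\in(0,1]$,
\[
|\E Z\chi|\le\E\Bigl[(1-\chi)|Z|\bigl(W+\lambda|\Delta(x)|+\lambda|\Delta'(x')|\bigr)\Bigr]+\frac{CD}\lambda+\frac{\E\Delta^2+\E\Delta'^2}b .
\]
\end{lemma}
\begin{proof}
Let $x_j=y+aU^j$ for $j=1,2,3$, where $y$ is uniform and the $U^j$ are independent uniform $0/1$ vectors. Every ordered pair of these points is distributed as $(x,x')$. Define $Z_{ij}$ and $\chi_{ij}$ as $Z$ and $\chi$ for the pair $(x_i,x_j)$. Given $y$, the probability that $A(x_1)=A'(x_2)$ is the inner product of two probability vectors. This is at most the mean of their squared norms, so
\begin{equation}\label{eq:psd}
\Pr[A(x)\ne A(x')]+\Pr[A'(x)\ne A'(x')]\le2\rho .
\end{equation}

\emph{Lines.}
At each point $x+kav$, $0\le k\le b$, read one of $A,A'$ according to a fixed pattern that uses the same labeling at both ends. Let $Q$ count the changes of label along the line. Let $Q'$ be the count when $A$ and $A'$ are swapped in the pattern. By~\eqref{eq:psd}, $\E[Q+Q']\le2b\rho$. Different labels at the two ends force a change, so
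\begin{equation}\label{eq:line}
\E[(Q-1)_++(Q'-1)_+]\le2bD .
\end{equation}
In particular $D\ge0$. Call $(x,v)$ \emph{bad} if some way of reading $A$ or $A'$ at $x-av$, $x$, $x+av$ gives two changes. Repeating each of the eight ways on $\lfloor(b-1)/3\rfloor$ disjoint triples in~\eqref{eq:line} shows that $\Pr[\text{bad}]=O(D)$.

Call a point \emph{pure} if $A$ and $A'$ agree on it, and let $M$ be the set of impure points. If $(x,v)$ is not bad, then for each $\beta\in\{A(x),A'(x)\}$, one of $x\pm av$ is pure with label $\beta$. This has two consequences.
\begin{itemize}
\item[(a)] Except with probability $O(D)$, if $x\in M$ then $x'$ is pure with one of the two labels of $x$. In particular, $\Pr[x,x'\in M]=O(D)$.
\item[(b)] Call $x$ \emph{regular} if $\Pr_v[(x,v)\text{ is bad}]\le1/10$. Irregular points have measure $O(D)$. If $x$ is regular and $\beta$ is one of its labels, then $x'$ is pure with label $\beta$ with conditional probability at least $0.45$.
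\end{itemize}

Let $\omega(x)$ be the probability, given $x$, that the four labels of $x$ and $x'$ are not all equal. Then $\omega=1$ on $M$, and $\E\omega\le4\rho$ by~\eqref{eq:psd}. Define
\[
\cW=\E\Bigl[\omega(x_1)\sum_{i\ne j}(1-\chi_{ij})|Z_{ij}|\Bigr],\quad
\cM=\E[\one_M(|\Delta|+|\Delta'|)],\quad
\cS=\E[\chi(\Delta(x)^2+\Delta'(x')^2)].
\]
Conditioning each term on $(x_i,x_j)$ shows that $\cW=\E[(1-\chi)|Z|W_0]$ for some $W_0(x,x')\in[0,6]$ with $\E W_0\le24\rho$. The function $W$ will be a constant multiple of $W_0$.

\emph{Reduction to impure points.}
Let $x_1$ be regular and pure. By (b) and Jensen's inequality over $y$, with conditional probability at least $0.45^2$ both $x_2$ and $x_3$ are pure with the label of $x_1$. Since $\Delta(x_1)-\Delta'(x_1)=Z_{12}-Z_{32}+Z_{31}$, we get
\begin{equation}\label{eq:pure}
\E\bigl[\one[x\notin M]\,\omega(x)\,|\Delta(x)-\Delta'(x)|\bigr]=O(\cW+D).
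\end{equation}
Let $\chi'=\one[A'(x)\ne A(x')]$. Exchanging $x$ and $x'$ gives
\[
\E Z\chi=\E[(\Delta(x)-\Delta'(x))\chi]+\E[\Delta'(x)(\chi-\chi')].
\]
Points $x\in M$ contribute $O(\cM)$. For $x\notin M$ the first term is covered by~\eqref{eq:pure}, and the second vanishes unless $x'\in M$. In that case (a) shows that, except with probability $O(D)$, one of the ordered pairs $(x,x')$ and $(x',x)$ has $\chi=0$. Then $|\Delta'(x)|$ is at most the value of $|Z|$ for that pair plus $|\Delta(x')|+|\Delta'(x')|+|\Delta(x)-\Delta'(x)|$. Using $\omega(x')=1$ and $\Pr[x'\in M\mid x]\le\omega(x)$, we obtain
\begin{equation}\label{eq:flux}
|\E Z\chi|=O(\cM+\cW+D).
\end{equation}

\emph{Impure points.}
Given $x_1$, the maximal correlation of $x_2$ and $x_3$ is at most $1/2$. Indeed, in one coordinate $U^2-U^1$ and $U^3-U^1$ are independent given $U^1$. Each reveals $U^1$ with probability $1/2$ and otherwise says nothing about it, so each has maximal correlation $1/\sqrt2$ with $U^1$. For independent pairs of variables, the maximal correlation of the tuples is the largest among the pairs~\cite{Wit}.

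Let $x_1\in M$ be regular, with $A(x_1)=\beta$. By (b), the events $A'(x_2)=\beta$ and $A(x_3)\ne\beta$ each have conditional probability at least $0.45$. So both hold with probability at least $0.45^2-1/8>1/20$. When they do, $\chi_{12}=0$, $\chi_{32}=1$ and $|\Delta(x_1)|\le|Z_{12}|+|\Delta'(x_2)|$. Therefore
\[
\E[\one_M|\Delta|]\le O(\cW+D)+20\,\E\bigl[\one_M(x_1)\chi_{32}|\Delta'(x_2)|\bigr].
\]
Given $y$, the point $x_1$ is independent of $(x_2,x_3)$. By Cauchy--Schwarz over $y$, the last expectation is at most $(\Pr[x,x'\in M]\,\cS)^{1/2}$. The same argument applies to $\Delta'$. By (a),
\begin{equation}\label{eq:impure}
\cM=O(\cW+D+\sqrt{D\cS}).
\end{equation}

\emph{Values on the boundary.}
Read $A$ and $A'$ alternately along a line, which is allowed because $b$ is even. Let $u_k$ be the square of $\Delta$ or $\Delta'$, accordingly, at the $k$th point. Walking from the start to the first change gives
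\[
\sum_{k:\text{ change after }k}u_k\le u_0+\sum_{k:\text{ no change after }k}|u_{k+1}-u_k|+(Q-1)_+ .
\]
Add the same inequality for the swapped pattern and take expectations. By~\eqref{eq:line},
\[
\cS\le\frac{\E\Delta^2+\E\Delta'^2}b+2\,\E\bigl[(1-\chi)|Z|(|\Delta(x)|+|\Delta'(x')|)\bigr]+2D .
\]
Combine this with~\eqref{eq:flux}, \eqref{eq:impure} and the bound $O(\sqrt{D\cS})\le\lambda\cS/2+O(D/\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:causal}]
Let $\kappa=c/\ln h$ with $c$ small. We prove the following by induction from the leaves. For the subtree rooted at a node $i$, put $a=M_i/m$. Then every causal labeling of the phases of this subtree satisfies
\[
P:=\Pr[A(\theta)\ne A(\theta')]\ge\kappa a\,R(A),\qquad\text{where }\theta'=\theta+av .
\]
For the whole tree $a=1$, so this is the theorem. The right side is at most $h/m$, so we may assume $P\le h/m$.

\emph{The excess.}
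Write $\theta=(z,x_1,\dots,x_b)$ and $A=(A_1,\dots,A_b,f)$. Here $z$ and $f$ belong to $i$, while $x_k$ and $A_k$ belong to the subtree of its $k$th child. If $i$ is a leaf, these subtrees are empty. Let $\cF_k$ be generated by $(z,x_1,\dots,x_k)$ and the same coordinates of $\theta'$. Put $G_k=\E[f\mid z,x_1,\dots,x_k]$ and
\[
X_k=G_k(\theta)-G_k(\theta'),\qquad\Delta_k=G_k(\theta)-G_{k-1}(\theta),\qquad\Delta'_k=G_k(\theta')-G_{k-1}(\theta').
\]
Then $X_k$ is a martingale with increments $Z_k=\Delta_k-\Delta_k'$. By causality, $\chi_k=\one[A_k(\theta)\ne A_k(\theta')]$ is $\cF_k$-measurable. Conditioned on $\cF_{k-1}$, Lemma~\ref{lem:block} applies to the $k$th subtree and provides $\rho_k$, $D_k$ and $W_k$.

Given $\cF_{k-1}$, the labeling $A_k$ induces two causal labelings of the $k$th subtree, one for $\theta$ and one for $\theta'$. Let $r_k$ be $\kappa a$ times the mean of their rewards, so that $|r_k|\le h/(bm)$. The children have step size $ba$. So the induction hypothesis gives $e_k:=\rho_k-r_k\ge D_k\ge0$.

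Let $\zeta$ be the first $k$ with $\chi_k=1$, or $\infty$ if there is none. Define
\[
Y=\sum_{k=1}^be_k\one[\zeta\ge k]+|X_b|\one[\zeta>b],\qquad\cX=\E Y .
\]
Let $R'$ be $R(A)$ without the term of $i$, so that $\sum_k\E r_k=\kappa aR'$. Then
\begin{equation}\label{eq:excess}
P=\cX+\sum_k\E\bigl[r_k\one[\zeta\ge k]\bigr]\ge\cX+\kappa aR'-h^2/m^2 .
\end{equation}
Similarly, on the event $\zeta>k$ we have $|X_k|\le\Pr[A(\theta)\ne A(\theta')\mid\cF_k]\le h/m+\E[Y\mid\cF_k]$. Hence, if $V_k\ge0$ is $\cF_k$-measurable and vanishes unless $\zeta>k$, and if $\sum_kV_k=O(1)$ always, then
\begin{equation}\label{eq:weights}
\sum_k\E[V_k|X_k|]\le O(\cX)+\frac hm\,\E\sum_kV_k .
\end{equation}
Our goal is to bound $\E|X_0|$ in terms of the excess $\cX$. Put $E=\cX+1/(hm)$.

\emph{A stopping time.}
Let $\lambda=1/(100\ln h)$, and define
\[
B_k=\lambda(1-\chi_k)\sgn(Z_k)(|\Delta_k|+|\Delta_k'|),\qquad J_k=\sum_{j\le k}(B_j-\E[B_j\mid\cF_{j-1}]).
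\]
The martingale $J$ has increments of size at most $4\lambda$. Since $f\in\{0,1\}$, the conditional variance of $J$ after any stopping time is at most $\lambda^2$. By Kolmogorov's inequality, $J$ then moves a further $2\lambda$ with probability at most $1/4$. Iterating gives $\Pr[\max_k|J_k|>6\lambda j]\le4^{-j}$ for every integer $j\ge1$. So $\Pr[\max_k|J_k|>1/4]\le h^{-2}$.

Let $\sigma$ be the first $k$ such that $\chi_k=1$, or $|J_k|>1/4$, or $\sum_{j\le k}(W_j+\rho_j)>1$, or $k=b$. Then $|J_\sigma|\le1/2$. The sum $\sum_{k\le\sigma}(W_k+\rho_k)$ is always $O(1)$, and its mean is $O(P)=O(h/m)$. Define
\[
\Phi=\sum_k\E\Bigl[\one[\sigma\ge k]\,\bigl|\E[X_k\chi_k\mid\cF_{k-1}]\bigr|\Bigr],\qquad
\Psi=\E\bigl[|X_\sigma|\one[\zeta>\sigma]\bigr].
\]
The case $\sigma=b$ contributes at most $\cX$ to $\Psi$. The event $\sigma<\min(b,\zeta)$ has probability $O(h^{-2})$. So~\eqref{eq:weights} gives $\Psi=O(E)$.

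We use twice the identity
\[
X_\sigma=\sum_k\one[\sigma\ge k]\chi_kX_k+X_\sigma\one[\zeta>\sigma].
\]
First, it gives $\E|X_0|=\E[\sgn(X_0)X_\sigma]\le\Phi+\Psi$. Second, if $\sigma\ge k$ and $\chi_k=1$, then $J_\sigma=J_{k-1}-\E[B_k\mid\cF_{k-1}]$. This expression is $\cF_{k-1}$-measurable and at most $1/2$ in absolute value. Therefore
\begin{equation}\label{eq:absorb}
\sum_k\E\bigl[\one[\sigma\ge k]B_kZ_k\bigr]=\E[J_\sigma X_\sigma]\le(\Phi+\Psi)/2 .
\end{equation}

\emph{Combining.}
In the definition of $\Phi$, write $X_k=X_{k-1}+Z_k$ and apply Lemma~\ref{lem:block}. Use~\eqref{eq:absorb}, $D_k\le e_k$ and $\sum_k\E[\Delta_k^2+\Delta_k'^2]\le1$ to obtain
\[
\Phi\le\sum_k\E\Bigl[\one[\sigma\ge k]\bigl(\rho_k|X_{k-1}|+(1-\chi_k)W_k(|X_k|+|X_{k-1}|)\bigr)\Bigr]
+\frac{\Phi+\Psi}2+\frac{C\cX}\lambda+\frac1b .
\]
Since $\E[W_k\mid\cF_{k-1}]\le C\rho_k$, inequality~\eqref{eq:weights} bounds the sum by $O(\cX+h^2/m^2)=O(E)$. Hence
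\[
\E|X_0|\le\Phi+\Psi=O\bigl(\cX\ln h+1/(hm)\bigr).
\]
Finally, $I_i^0$ is a quarter of the cycle, and $I_i^1$ is its shift by $m/2$ steps of size $a$. The phase $z$ moves by $\pm a$ with probability $1/2$. Thus
\[
\tau_i\le2m\,\E|G_0(z)-G_0(z+a)|=4m\,\E|X_0|=O(m\cX\ln h+1/h).
\]
For a small enough absolute constant $c$, this gives $\cX\ge\kappa(\tau_i-h^{-1/2})/m+h^2/m^2$. Since $1/m=a/M_i$, substituting in~\eqref{eq:excess} yields $P\ge\kappa aR(A)$.
\end{proof}

\begin{thebibliography}{CDKPT21}
\small
\bibitem[AC11]{AC} N.~Ailon and M.~Charikar. Fitting tree metrics: Hierarchical clustering and phylogeny. \emph{SIAM J. Comput.}, 40(5), 2011. Preliminary version in \emph{FOCS} 2005.
\bibitem[AKLL25]{AKLL} H.-C.~An, M.-J.~Kao, C.~Lee, and M.-T.~Lee. Handling LP-rounding for hierarchical clustering and fitting distances by ultrametrics. arXiv:2504.06700, 2025.
\bibitem[Ana26]{Ana} A.~Anand. Greedy region growing: Improved approximations for cutwidth, pathwidth, flow-expander decomposition, and more. arXiv:2610.17237, 2026.
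\bibitem[AR94]{AR} N.~Alon and Y.~Roichman. Random Cayley graphs and expanders. \emph{Random Structures Algorithms}, 5(2), 1994.
\bibitem[BFHL25]{BFHL} K.~Bringmann, N.~Fischer, B.~Haeupler, and R.~Latypov. Near-optimal directed low-diameter decompositions. arXiv:2502.05687, 2025.
\bibitem[BGS10]{BGS} J.~Bourgain, A.~Gamburd, and P.~Sarnak. Affine linear sieve, expanders, and sum-product. \emph{Invent. Math.}, 179(3), 2010.
\bibitem[CDKPT21]{CDKPT} V.~Cohen-Addad, D.~Das, E.~Kipouridis, N.~Parotsidis, and M.~Thorup. Fitting distances by tree metrics minimizing the total error within a constant factor. In \emph{FOCS}, 2021. arXiv:2110.02807.
\bibitem[CE22]{CE} Y.~Chen and R.~Eldan. Localization schemes: A framework for proving mixing bounds for Markov chains. In \emph{FOCS}, 2022.
\bibitem[CFLM22]{CFLM} V.~Cohen-Addad, C.~Fan, E.~Lee, and A.~de~Mesmay. Fitting metrics and ultrametrics with minimum disagreements. In \emph{FOCS}, 2022. arXiv:2208.13920.
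\bibitem[CG24]{CG} M.~Charikar and R.~Gao. Improved approximations for ultrametric violation distance. In \emph{SODA}, 2024. arXiv:2311.04533.
\bibitem[FRT04]{FRT} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. Syst. Sci.}, 69(3), 2004.
\bibitem[GVY96]{GVY} N.~Garg, V.~V.~Vazirani, and M.~Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. \emph{SIAM J. Comput.}, 25(2), 1996.
\bibitem[HKM05]{HKM} B.~Harb, S.~Kannan, and A.~McGregor. Approximating the best-fit tree under $L_p$ norms. In \emph{APPROX}, 2005.
\bibitem[Mar82]{Mar} G.~A.~Margulis. Explicit constructions of graphs without short cycles and low density codes. \emph{Combinatorica}, 2(1), 1982.
\bibitem[MVW84]{MVW} C.~R.~Matthews, L.~N.~Vaserstein, and B.~Weisfeiler. Congruence properties of Zariski-dense subgroups~I. \emph{Proc. London Math. Soc.}, 48(3), 1984.
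\bibitem[Rue87]{Rue} D.~Ruelle. A mathematical reformulation of Derrida's REM and GREM. \emph{Comm. Math. Phys.}, 108(2), 1987.
\bibitem[Sey95]{Sey} P.~D.~Seymour. Packing directed circuits fractionally. \emph{Combinatorica}, 15(2), 1995.
\bibitem[Wit75]{Wit} H.~S.~Witsenhausen. On sequences of pairs of dependent random variables. \emph{SIAM J. Appl. Math.}, 28(1), 1975.
\end{thebibliography}

\end{document}
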